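# A short construction of algebraic links in the orthoplicial Apollonian packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the theorem of Ramírez Alfonsín and Rasskin that every algebraic link is realized by a necklace in the cubic section of the orthoplicial Apollonian packing. The proof consists of one lemma on circles and an induction with one gluing rule. It uses exactly four balls per crossing, whether or not the diagram alternates. As a consequence, the bound $\mathrm{ball}(L)\le4\,\mathrm{cr}(L)$ extends from alternating Montesinos links to the non-alternating ones, for which it is strict.

## 1. Introduction

Apollonian packings have long been studied for their geometry and their arithmetic; for the orthoplicial packing, see [2, 9]. Ramírez Alfonsín and Rasskin [11] brought them into knot theory by asking which links occur as cycles of tangent balls in such a packing. Here we revisit their main construction.

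### 1.1. Main results

We give a new proof of the central theorem of [11]: *every algebraic link has a necklace representation in the cubic section of the orthoplicial Apollonian packing* (Theorem 3).

**1.1.1. The method.** The only earlier proof that we know is that of [11]. It transfers three parabolic symmetries from the cubic circle packing to the section, uses them to build analogues of six tangle building blocks, and then runs Conway's algorithm. A modified algorithm is needed to count the balls.

We use only the fact that each square of the section contains a row of three squares with alternating signs. Instead of drawing all tangles in one fixed square, we let each tangle choose the sign of its square. To add two tangles, we put the first in the left square, and the second in whichever of the other two has its sign. No shifts, mirror operation, half-twists or continued fractions are needed, and the same induction counts the balls.

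Several ideas come from [11]: projecting onto the cutting plane, reading a crossing from the diagonals of a square, and closing a tangle along outer edges. When the summands have equal signs, our rule is their addition. The change of sign in the middle square underlies their mirror operation, and balls shared by two crossings appear in their necklace for the knot $8_{19}$.

**1.1.2. Ball number.** Following Maehara [7], let $\mathrm{ball}(L)$ be the least number of balls in a necklace representation of $L$. Let $\mathrm{cr}(L)$ be the crossing number. The bound $\mathrm{ball}(L)\le5\,\mathrm{cr}(L)$ was proved in [10], where the following was proposed.

**Conjecture** ([10]). Nontrivial nonsplit links satisfy $\mathrm{ball}(L)\le4\,\mathrm{cr}(L)$, with equality in the alternating case.

The inequality was established in [11] for alternating Montesinos links. We obtain it for every link with a minimal diagram that is algebraic, and in particular for all Montesinos links (Corollary 4).

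**1.1.3. Arbitrary links.** It is also shown in [11] that each regular crystallographic sphere packing contains every link. As a complement, we reprove this (Theorem 5). We keep their idea of a grid between two half-spaces, but we reduce the proof to a single crossing, which we exhibit in each packing.

### 1.2. Organization of the paper

Section 2 fixes the definitions. Section 3 contains the proof of the main theorem and the bounds on the ball number. Section 4, which is independent of Section 3, treats arbitrary links.

## 2. General background

### 2.1. Packings and necklaces

A *packing* is a family of closed balls of $\mathbb R^3\cup\{\infty\}$, or of disks of $\mathbb R^2\cup\{\infty\}$, with disjoint interiors. Its *carrier* is the graph obtained by joining the centers of tangent bounded members by segments. Each edge is a union of two radii, so the carrier is embedded. A *necklace representation* of a link $L$ is a family of disjoint cycles of the carrier that is isotopic to $L$.

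A regular 4-polytope $P=\{p,q,r\}$ determines a packing $\mathcal S_P$, with one ball for each vertex and one tangency for each edge. The symmetries of $P$ act on it by Möbius transformations. Each facet has a *dual sphere*, which is orthogonal to the balls of that facet and has the other balls on one side.

For the simplex, the orthoplex, the hypercube, the 24-cell and the 120-cell, the orbit of $\mathcal S_P$ under the group generated by the inversions in the dual spheres is a packing [12]. These five are the *regular crystallographic sphere packings*. The second is the *orthoplicial Apollonian packing*.

### 2.2. The cubic section

Let $\Sigma$ be the plane $z=0$, including $\infty$. For each vertex $\varepsilon$ of the cube $\{\pm1\}^3$, put $\rho=\sqrt2+\varepsilon_3$ and take the ball with

$$\text{center }\ \rho\,(\varepsilon_1,\ \varepsilon_2,\ \varepsilon_1\varepsilon_2\varepsilon_3)\qquad\text{and radius }\ \sqrt2\,\rho .$$

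It meets $\Sigma$ in the disk of center $\rho(\varepsilon_1,\varepsilon_2)$ and radius $\rho$. These eight balls form the orthoplicial packing $\mathcal S$ used in [11].

Six of its dual spheres correspond to the faces of the cube, and we call them *mirrors*. For the faces $\varepsilon_1=\pm1$ and $\varepsilon_2=\pm1$, they are the unit spheres centered at $(\pm\sqrt2,0,0)$ and $(0,\pm\sqrt2,0)$. For the faces $\varepsilon_3=\pm1$, they are the spheres of radius $\sqrt2\pm1$ centered at the origin. The coordinates show the following.

* **(a)** Two balls are tangent unless they are antipodal in the cube. Two disks are tangent exactly when they are adjacent in the cube. No ball is orthogonal to $\Sigma$.
* **(b)** The mirror of a face is orthogonal to $\Sigma$ and to the four balls of that face. The other four disks lie strictly on one side of it.

Let $G$ be the group generated by the inversions in the six mirrors. The *cubic section* is the subset $\mathscr S=G\cdot\mathcal S$ of the orthoplicial Apollonian packing. (In [11] it is the orbit of one ball under the symmetries of the cube and one of these inversions. The symmetries permute the balls and the mirrors transitively, so the two definitions agree.)

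From now on, a *cube* is an image $g\mathcal S$ with $g\in G$. Since $G$ preserves $\Sigma$, every cube has disks, faces and mirrors satisfying (a) and (b). The inversions in its mirrors belong to $G$.

### 2.3. Algebraic links

We draw tangle diagrams in a square, with endpoints at the corners NW, NE, SE, SW and everything else in the interior. Let $t_1$ and $t_{-1}$ be the diagrams with one crossing, whose over-strands are SW–NE and NW–SE respectively.

The *sum* $t+t'$ joins the east endpoints of $t$ to the west endpoints of $t'$. The *flip* $F(t)$ reflects $t$ in the diagonal SW–NE and keeps over-strands over. A *closure* of $t$ is obtained by adding two opposite sides of the square.

An *algebraic diagram* is an expression built from $t_1$ and $t_{-1}$ by sums and flips. An *algebraic link* is a closure of such a diagram. The usual definition [1, 11] starts from all rational tangles, but it gives the same links. Indeed, rational tangles arise from the two crossingless tangles by flipping and adding crossings, and those two are isotopic to $t_1+t_{-1}$ and its flip.

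The *sign* of an algebraic diagram is that of the first crossing in its expression:

$$\sigma(t_{\pm1})=\pm1,\qquad \sigma(F(t))=\sigma(t),\qquad \sigma(t+t')=\sigma(t).$$

## 3. Necklace representations of algebraic links

### 3.1. Squares

A *square* $Q$ is a face of a cube whose four balls are bounded and are labelled NW, NE, SE, SW in cyclic order, in either direction. Let $|Q|\subset\Sigma$ be the quadrilateral whose vertices are the centers of its four disks. These vertices are the vertical projections of the centers of the balls.

**Lemma 1.** *Let $Q$ be a square.*

1. *The quadrilateral $|Q|$ is convex, and consecutive balls of $Q$ are centered on opposite sides of $\Sigma$.*
2. *$Q$ is a face of a cube whose other four disks lie inside $|Q|$. The carrier of the eight disks cuts $|Q|$ into the quadrilaterals of the other five faces.*

*Proof.* The mirror of $Q$ meets $\Sigma$ in a circle $M$ orthogonal to the four disks. A circle orthogonal to two tangent circles passes through their contact point. So the disks cut $M$ into four consecutive arcs that cover it, and in particular $M$ is bounded. The center of each disk is the intersection of the tangents to $M$ at the ends of its arc. Hence $|Q|$ is circumscribed about $M$, and is convex.

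Two consecutive balls touch at a point of $\Sigma$, which lies between their centers. By (a), neither center is on $\Sigma$. This proves (1).

Take a cube with face $Q$. The inversion in the mirror preserves the balls of $Q$ and exchanges the two sides of $M$. By (b), after applying it if necessary, the other four disks lie inside $M$, and hence inside $|Q|$. They avoid $\infty$, so their balls are bounded. The carrier of the eight disks is a plane drawing of the graph of the cube with outer cycle $\partial|Q|$. This graph is 3-connected, so its regions are bounded by the faces of the cube. ∎

Put $\sigma(Q)=+1$ if the ball NE is centered above $\Sigma$, and $\sigma(Q)=-1$ otherwise. Denote the four new balls of Lemma 1 with primes:

```
NW --------------------------- NE
 |  \                       /  |
 |    NW' ------------- NE'    |
 | Q1  |       Q2        |  Q3 |
 |    SW' ------------- SE'    |
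 |  /                       \  |
SW --------------------------- SE
```

Thus $Q$ contains a row of three squares, whose balls in the order NW, NE, SE, SW are

$$Q_1=(\mathrm{NW},\mathrm{NW}',\mathrm{SW}',\mathrm{SW}),\quad Q_2=(\mathrm{NW}',\mathrm{NE}',\mathrm{SE}',\mathrm{SW}'),\quad Q_3=(\mathrm{NE}',\mathrm{NE},\mathrm{SE},\mathrm{SE}').$$

Their north-east balls NW′, NE′, NE lie alternately on the two sides of $\Sigma$. Therefore

$$\sigma(Q_1)=\sigma(Q_3)=\sigma(Q),\qquad \sigma(Q_2)=-\sigma(Q).\tag{$*$}$$

### 3.2. The construction

A subgraph of the carrier of $\mathscr S$ *draws $t$ in $Q$* if its vertical projection, with crossings read from the heights, is a copy of the diagram $t$ in $|Q|$ with the corners as labelled. In particular, the projection meets $\partial|Q|$ only at the four corners.

**Proposition 2.** *An algebraic diagram $t$ with $n$ crossings can be drawn with $4n$ balls in every square of sign $\sigma(t)$.*

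*Proof.* We use induction on the expression of $t$. Let $Q$ be a square of sign $\sigma(t)$.

*One crossing.* By (a), the two diagonals of $Q$ are edges of the carrier. By Lemma 1, their projections cross inside $|Q|$, and one diagonal lies above $\Sigma$ and the other below. They draw $t_{\sigma(Q)}$ with four balls.

*Flip.* Exchanging the labels NW and SE preserves the sign of $Q$. A drawing of $t'$ in the relabelled square is a drawing of $F(t')$ in $Q$.

*Sum.* Let $t=t'+t''$, where the summands have $n'$ and $n''$ crossings. By $(*)$ and induction, we can draw $t'$ in $Q_1$, and $t''$ in whichever of $Q_2,Q_3$ has sign $\sigma(t'')$. In the remaining square of the row, take the north and south sides.

The three quadrilaterals have disjoint interiors, so the pieces meet only at their common corners. Their union meets $\partial|Q|$ only at the corners of $Q$. Reading along the row, we see that it draws $t'+t''$.

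If $t''$ is in $Q_3$, the two drawings share no ball and no ball is added. If $t''$ is in $Q_2$, they share NW′ and SW′, while NE and SE are added. Either way there are $4n'+4n''$ balls. ∎

**Theorem 3.** *Every algebraic link has a necklace representation in the cubic section $\mathscr S$. If it is a closure of an algebraic diagram with $n$ crossings, then $4n$ balls suffice.*

*Proof.* Let the link be a closure of $t$. Label the faces $\varepsilon_3=1$ and $\varepsilon_3=-1$ of $\mathcal S$ by their compass positions as seen from above. They are squares of opposite signs. Draw $t$ in the one of sign $\sigma(t)$, and add the two sides that form the closure. ∎

### 3.3. Upper bounds on the ball number

A *Montesinos link* is obtained from a sum of rational tangles of finite slope by adding the north and south sides. We use two classical results.

* A reduced alternating diagram has the minimal number of crossings [4, 8, 13].
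* A nontrivial nonsplit Montesinos link has a minimal diagram of the form just described, in which each summand is an algebraic diagram built from $t_1$ only or from $t_{-1}$ only. For two-bridge links this follows from the previous result. For the others it is due to Lickorish and Thistlethwaite [6]; see also [3, Chapter 8].

**Corollary 4.** *If $L$ is a closure of an algebraic diagram with $\mathrm{cr}(L)$ crossings, then $\mathrm{ball}(L)\le4\,\mathrm{cr}(L)$. This applies whenever the closure is reduced and alternating, and to all nontrivial nonsplit Montesinos links. If such a Montesinos link is not alternating, then $\mathrm{ball}(L)\le4\,\mathrm{cr}(L)-2$.*

*Proof.* Only the last claim does not follow at once from Theorem 3. Take the minimal diagram above. Its summands do not all have the same sign, since otherwise it would alternate. So we can group them as $t'+t''$ with $\sigma(t'')=-\sigma(t')$.

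In a square of sign $\sigma(t')$, draw $t'$ in $Q_1$ and $t''$ in $Q_2$. Close up with the diagonals NW–NE′ and SW–SE′ of the two inner faces outside the row. The two drawings share two balls, and none is added. ∎

**Remark.** The three summands of the pretzel knot $P(3,-2,3)=8_{19}$ can be drawn in $Q_1,Q_2,Q_3$. This takes $12+8+12-4=28$ balls, the number found in [11]. Without the restriction to $\mathscr S$, a numerical necklace with 27 balls is reported in [5].

## 4. Necklace representations of arbitrary links

**Theorem 5** ([11]). *Each of the five regular crystallographic sphere packings contains a necklace representation of every link.*

*Proof.* Normalize two tangent balls $S_1,S_2$ of $\mathcal S_P$ to be the half-spaces $z\ge1$ and $z\le-1$. The dual spheres of the $r$ facets through the edge $S_1S_2$ become vertical planes. By symmetry, they bound a prism over a regular $r$-gon $T$, and $z\mapsto-z$ preserves the packing. Since $r\in\{3,4\}$, the reflections in these walls tile the plane with copies of $T$.

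The other balls of $\mathcal S_P$ are centered in the prism, and on a wall exactly when they belong to its facet. So over each vertex $v$ of the tiling stands a vertical chain of $p-2$ balls, coming from a 2-face through $S_1S_2$. Let $A_v$ be the top one.

A *chain over* a segment $vw$ is a path of the carrier from $A_v$ to $A_w$ that projects into $vw$. Over each edge of $T$ there is such a chain whose inner vertices project into the open edge. To find it, walk around $S_1$ in the corresponding facet, along the 2-faces that do not contain $S_2$. Reflecting gives such *edge chains* over all edges of the tiling.

It suffices to find **one crossing**: two crossing segments $ac$ and $bd$, with chains over them, such that the first chain meets their common vertical line only above the second.

Indeed, take a diagram of the link, turn each crossing so that its over-strand is parallel to $ac$, and enlarge the diagram. It can then be redrawn as translates of $ac\cup bd$ joined by disjoint edge paths of the tiling. Lift each piece to its chain. Each chain is a simple arc in a vertical strip, and it can be straightened within that strip while keeping its order on the common line. So the resulting necklace has the given diagram.

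We now give the crossing in each case. For the simplex and the 24-cell, write $T=abd$ and let $c$ be the reflection of $a$ in $bd$.

* *Hypercube and 120-cell.* Let $ac$ and $bd$ each consist of two collinear edges meeting at the same vertex $o$. Over $ac$, use the edge chains. Over $bd$, go down the vertical chain at $b$, follow the images of the edge chains under $z\mapsto-z$, and go up at $d$. Since $p\ge4$, this passes below $A_o$.

* *Orthoplex.* Here $T=abcd$. The two remaining balls of $\mathcal S_P$ are centered on the axis of the prism at heights $\pm\frac12$, and each touches $A_a,A_b,A_c,A_d$. Use the upper one for $ac$ and the lower one for $bd$.

* *Simplex.* The $A_v$ are unit balls centered at height $0$. Over $bd$, use the edge $A_bA_d$. The packing contains both balls tangent to $S_1,A_a,A_b,A_d$. One is $S_2$, and the other, $U$, has radius $\frac13$ and is centered at height $\frac23$ over the center of $T$. Likewise it contains the second ball $V$ tangent to $S_1,U,A_b,A_d$, which has radius $\frac14$ and is centered at height $\frac34$ over the midpoint of $bd$. Over $ac$, use $A_a,U,V$ followed by its reflection in the wall over $bd$.

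* *24-cell.* Take the vertices $\pm e_i\pm e_j$, which are adjacent when their scalar product is $1$. Put $S_1=e_1+e_3$, $S_2=e_1+e_4$, $A_a=e_3+e_4$, $A_b=e_1+e_2$ and $A_d=e_1-e_2$. A ball is centered over $bd$ if $x_1=1$, and over $ac$ if $x_2=0$. Its height has the sign of $x_3-x_4$. Over $bd$, use $A_b,\ e_1-e_3,\ A_d$. Over $ac$, use $A_a,\ e_3-e_1,\ e_3-e_4,\ e_1-e_4$ followed by its reflection in the wall over $bd$.

Finally, the normalization is harmless. A necklace meets each of its balls in an unknotted arc between two contact points. So a Möbius transformation that keeps these balls bounded changes the link at most by a mirror image. By periodicity, we can translate the necklace away from the point sent to $\infty$. ∎
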